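\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{assumptions}[theorem]{Assumptions}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\begin{abstract}
We prove that almost every size $d\times n$ allowed by Gerzon's bound $n\le d^2$ is the size of an equiangular tight frame (ETF) in finite unitary geometries of arbitrarily many characteristics.
More precisely, for each prime $p\ge5$ and an explicit set of angles, the two trace identities are the only obstructions to an ETF over $\F_{p^2}$ when $Cd\le n\le d^2-Cd^{17/9}$.
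We also construct $d^2-O(d^{3/2})$ equiangular lines in $\F_{q^2}^d$ for every $d$ and every fixed nonsquare $q$.
At $n=d^2$ a further obstruction appears, and we show that Gerzon's bound is attained over $\F_{3^2}$ in dimension $d\ge2$ if and only if $d\equiv2\bmod6$.
\end{abstract}

\title[Equiangular tight frames of almost every size]{Equiangular tight frames of almost every size in finite unitary geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

How rare are equiangular tight frames?
A complex $d\times n$ matrix $\Phi$ is an \emph{equiangular tight frame} (ETF) if its columns are equal-norm representatives of equiangular lines and $\Phi\Phi^*$ is a multiple of the identity.
\textbf{Gerzon's bound} requires that $n\le d^2$.
Well before $n$ reaches this bound, the defining equations outnumber the unknowns, and one might expect solutions only for exceptional sizes.

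The evidence over $\mathbb{C}$ is inconclusive.
A proof of \textbf{Zauner's conjecture}, which asserts that $n=d^2$ always occurs, was recently announced; see~\cite{RW,AFK} and the account in~\cite{VO}.
In the other direction, Fickus, Jasper, and Mixon~\cite{FJM} ruled out $d^2-d+1<n<d^2$.
Yet the published constructions (many are collected in~\cite{FM}) and the published obstructions together decide a vanishing proportion of the sizes with $d\le n\le d^2$.

Greaves, Iverson, Jasper, and Mixon~\cite{FFF1} proposed a finite model for this problem, in which $\mathbb{C}^d$ is replaced by the unitary geometry on $\F_{q^2}^d$.
They showed that Gerzon's bound survives, that it is attained over $\F_{3^2}$ when $d=2^{2l+1}$, and that each complex ETF gives ETFs of the same size in infinitely many characteristics.
Obstructions over finite fields therefore lead to obstructions over $\mathbb{C}$.
Two of the questions they left open are as follows.

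\begin{problem}[{\cite[Problems~7.13 and~7.11]{FFF1}}]
\label{prob: main}
(a) What restrictions are there on the size of an ETF in a finite unitary geometry?
(b) When does $n=d^2$ occur?
\end{problem}

For (a), two trace identities~\eqref{eq: trace} constrain the residues of $d$ and $n$ modulo the characteristic.
Existence results have concentrated on (b).
Iverson, King, and Mixon~\cite{IKM} found more examples with $n=d^2$, and Iverson and Mixon~\cite{IM} obtained one over $\F_{p^2}$ from every $p$-modular Hadamard matrix of order $d\equiv8\bmod p$, for primes $p\equiv3\bmod4$.
Strongly regular graphs supply ETFs in orthogonal geometries~\cite{FFF2}, hence in unitary ones, but those are subject to the orthogonal Gerzon bound $d(d+1)/2$.

We show that in the finite model, ETFs are not rare.
Fix a prime $p\ge5$ and an angle that satisfies an explicit quadratic residue condition.
Our main result (Theorem~\ref{thm: main}) says that, for nonzero frame constants, the trace identities are \emph{sufficient} throughout the range
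\[
Cd\le n\le d^2-Cd^{17/9}.
\]
For $p\ge13$, at least a tenth of all sizes are thereby realized over the single field $\F_{p^2}$.
Letting $p$ vary, we find that \emph{almost every size allowed by Gerzon's bound is realized, and in as many characteristics as desired} (Theorem~\ref{thm: density}).
These ETFs consist of nonisotropic vectors, and they satisfy the hypothesis of Gerzon's bound.
This answers Problem~\ref{prob: main}(a) in the sense of density: a condition on $(d,n)$ that is necessary over $\F_{p^2}$ for infinitely many $p$ can only exclude a set of density zero.

Two further results concern Gerzon's bound itself.
For each nonsquare $q$ it is sharp up to $O(d^{3/2})$ in every dimension (Theorem~\ref{thm: lines}).
Equality, however, is subject to a discriminant obstruction (Theorem~\ref{thm: discr}).
With one more argument this settles Problem~\ref{prob: main}(b) over $\F_{3^2}$, for the systems to which Gerzon's bound applies (Theorem~\ref{thm: F9}).
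We do not decide any new sizes over $\mathbb{C}$, and our construction does not reach all angles or all fields.

Our lines are spanned by sums $x_s+e_j$ of vectors from two short lists, a format that also occurs in~\cite{FFF2,IM}.
The vectors $e_j$ are orthogonal, and a tournament prescribes the inner products of the vectors $x_s$.
The key point is that Paley tournaments let about $2d$ vectors $x_s$ share one $d$-dimensional space with about $d$ vectors $e_j$, in such a way that half of all the sums are equiangular.
We then repair the frame operator by attaching a small Steiner ETF~\cite{FMT}.

The paper has two parts.
Part~\ref{part:1} is about equiangular lines.
After the background in Section~\ref{sec: prelim}, we give the construction in Section~\ref{sec: lines} and the obstructions in Section~\ref{sec: equality}.
Part~\ref{part:2} is about tightness.
Section~\ref{sec: completion} explains how to complete an equiangular system to an ETF, and Section~\ref{sec: main} proves the main result and lists some open problems.

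\part{Equiangular lines}
\label{part:1}

\section{Preliminaries}
\label{sec: prelim}

We follow the conventions of~\cite{FFF1}.
Let $q$ be a power of a prime $p$.
For $z\in\F_{q^2}$ write $\bar z=z^q$, and let $\T_q=\{z:z\bar z=1\}$, a group of order $q+1$.
The conjugate transpose of $G$ is $G^*$, the all-ones matrix is $J$, and the all-ones vector is $\one$.
A \textbf{unitary space} is a finite-dimensional space over $\F_{q^2}$ with a nondegenerate Hermitian form, linear in the second variable.
It is isometric to some $\F_{q^2}^d$ with the form $x^*y$.
We write $xy^\dagger$ for the operator $v\mapsto\ip{y}{v}x$.

\begin{definition}
Vectors $\varphi_1,\dotsc,\varphi_n$ in a unitary space of dimension $d$ form an \textbf{$(a,b)$-equiangular system} if $\ip{\varphi_i}{\varphi_i}=a$ for all $i$ and $\ip{\varphi_i}{\varphi_j}\ip{\varphi_j}{\varphi_i}=b$ for $i\ne j$.
We call the system \textbf{proper} if $a^2\ne b$.
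It is an \textbf{$(a,b,c)$-ETF} of \textbf{size} $d\times n$ if it spans the space and its \textbf{frame operator} $\sum_i\varphi_i\varphi_i^\dagger$ equals $cI$.
\end{definition}

\begin{proposition}[{\cite[Sections~3 and~4]{FFF1}}]
\label{prop: basics}
~
\begin{itemize}
\item[(a)]
A Hermitian matrix $G$ of rank $d$ is the Gram matrix of a spanning sequence in $\F_{q^2}^d$.
Its frame operator is $cI$ if and only if $G^2=cG$.
\item[(b)]
A proper $(a,b)$-equiangular system in $\F_{q^2}^d$ has $n\le d^2$ vectors.
Suppose $n=d^2$.
If $a\ne0$, then the matrices $\varphi_i\varphi_i^*$ form an $\F_q$-basis for the Hermitian matrices.
If $a=0$, then they span the traceless Hermitian matrices and sum to zero.
\item[(c)]
An $(a,b,c)$-ETF of size $d\times n$ satisfies the \textbf{trace identities}
\begin{equation}
\label{eq: trace}
na=dc,\qquad a(c-a)=(n-1)b.
\end{equation}
\end{itemize}
\end{proposition}

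We will use the following observation several times.

\begin{lemma}
\label{lem: sums}
If $t\ge2p-2$, then each element of $\F_{p^2}$ is a sum of exactly $t$ elements of $\T_p$.
\end{lemma}

\begin{proof}
For $p=2$ this is immediate from $\T_2=\F_4^\times$.
For odd $p$, choose $\theta\in\T_p\setminus\F_p$.
Use $p-1$ terms $\pm\theta$ and $t-p+1\ge p-1$ terms $\pm1$.
By choosing signs, we can give each of the basis elements $1,\theta$ any coefficient in $\F_p$.
\end{proof}

Throughout the paper, implied constants depend only on $p$.

\section{Equiangular lines from tournaments}
\label{sec: lines}

The goal of this section is the following.

\begin{theorem}
\label{thm: lines}
Let $q$ be an odd power of a prime $p$.
For every $d$, there is a proper equiangular system of $d^2-O(d^{3/2})$ vectors in $\F_{q^2}^d$.
\end{theorem}

\begin{assumptions}
\label{ass: theta}
Fix a prime $p\ne3$ and $\theta\in\T_p\setminus\F_p$ with $\theta+\bar\theta\ne0$.
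(Any $\theta\in\T_p$ with $\theta^4\neq1$ will do.)
Put
\[
\beta=-(\theta+\bar\theta),\qquad a=1+\beta.
\]
Then $\beta\notin\{0,2,-2\}$, and so $a^2\ne1$.
For odd $p$, an element $a\in\F_p$ arises in this way exactly when $a\ne1$ and $(a-3)(a+1)=\beta^2-4$ is a nonsquare.
\end{assumptions}

\subsection{Paley tournaments}

\begin{definition}
The \textbf{matrix of a tournament} is the Hermitian matrix $\Theta$ with $\Theta_{ss}=1$, and with $\Theta_{st}=\theta$ and $\Theta_{ts}=\bar\theta$ whenever $s\to t$.
A prime power $m\equiv3\bmod4$ is \textbf{admissible} if the integer $\mu=(m+1)/4$ satisfies $(2-\beta)\mu=1$ in $\F_p$.
\end{definition}

If $\mu$ is any integer with $(2-\beta)\mu=1$ in $\F_p$, then $4\mu-1=(2+\beta)\mu\ne0$ in $\F_p$.
Dirichlet's theorem therefore gives an admissible prime $m_0$, and no admissible $m$ is divisible by $p$.
The powers of $m_0$ that are congruent to $m_0$ modulo $4p$ form a geometric progression.
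Hence every real number $x\ge1$ is within a bounded factor of an admissible $m$.

The next computation is a modular version of the one that produces complex ETFs from Paley tournaments~\cite{Re}.

\begin{lemma}
\label{lem: Paley}
Let $\Theta_0$ be the matrix of the Paley tournament of admissible order $m$.
Then all row and column sums of $\Theta_0$ are equal, and both $\Theta_0\overline{\Theta}_0$ and $\Theta_0^2-(2+\beta)\Theta_0$ are multiples of $J$.
\end{lemma}

\begin{proof}
We have $\Theta_0=I+\theta D+\bar\theta D^\top$, where the adjacency matrix $D$ has all row and column sums $(m-1)/2$ and satisfies $D+D^\top=J-I$ and $DD^\top=D^\top D=\mu I+(\mu-1)J$.
Modulo multiples of $J$,
\begin{align*}
\Theta_0\overline{\Theta}_0
&=I-\beta(D+D^\top)+(D+D^\top)^2+(\beta^2-4)DD^\top\\
&\equiv(2+\beta)\bigl(1-(2-\beta)\mu\bigr)I=0.
\end{align*}
To finish, multiply $\Theta_0+\overline{\Theta}_0=(2+\beta)I-\beta J$ by $\Theta_0$.
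\end{proof}

Given a partition of an index set into \textbf{classes}, we call a square matrix \textbf{class-constant} if its $(s,t)$ entry depends only on the classes of $s$ and $t$.

\begin{lemma}
\label{lem: W}
There is a positive integer $h=O(1)$ with the following property.
For each admissible $m$ there is a $w_1\times w_2$ matrix $W$ such that:
\begin{itemize}
\item[(i)]
$w_1=2hm+O(1)$ and $w_2=hm+O(1)$ are multiples of $p$,
\item[(ii)]
every entry of $W$ belongs to $\T_p-\bar\theta$,
\item[(iii)]
every row and column of $W$ sums to zero,
\item[(iv)]
there are a tournament on the rows, with matrix $\Theta_1$, and a partition of the rows into $O(1)$ classes, such that $\Theta_1-\beta^{-1}WW^*$ is class-constant,
\item[(v)]
the size of each class is $1$ or a multiple of $p$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a real Hadamard matrix $H$ whose order $h$ satisfies $(2+\beta)h=\beta$ in $\F_p$.
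For $p=2$ take $h=1$.
For odd $p$ the required residue of $h-1$ is $-2/(2+\beta)\ne0$, so we may take $h-1$ to be a prime congruent to $3$ modulo $4$ and use Paley's construction~\cite{Pa}.
Define the $2hm\times hm$ matrix
\[
U=H\otimes\begin{bmatrix}\Theta_0\\ \overline{\Theta}_0\end{bmatrix}.
\]
Its entries lie in $\T_p$.
It consists of $m\times m$ blocks, which divide the rows into $2h$ classes and the columns into $h$ classes.
By Lemma~\ref{lem: Paley}, $UU^*$ differs from $\beta\,I_h\otimes(\Theta_0\oplus\overline{\Theta}_0)$ by a class-constant matrix.
The same is true for $W_0=U-\bar\theta J$ in place of $U$, because all row and column sums within a block are equal.

Next we border $W_0$ to achieve (iii).
Note that $0\in\T_p-\bar\theta$.
Let $m'\equiv m\bmod p$ satisfy $p\le m'<2p$.
Given a row class $X$, a column class $X'$, and $g\in\T_p-\bar\theta$, append $m'$ rows and $m'$ columns.
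Place $g$ wherever a new column meets $X$ or a new row meets $X'$.
In the new $m'\times m'$ corner, place $g$ times a circulant $\{0,1\}$-matrix with $2p-m'$ ones per row.
Make all other new entries zero.
The new rows and columns sum to zero, while the row sums on $X$ and the column sums on $X'$ increase by $mg$.
By Lemma~\ref{lem: sums}, we can cancel the common row and column sum of the block $X\times X'$ with $2p$ such steps.
Do this for each of the $2h^2$ blocks, and then append zero rows and columns to achieve (i).
Call the result $W$.

Make each new row a class by itself.
The new rows and columns are constant on the old classes, so $WW^*$ differs from $W_0W_0^*\oplus0$ by a class-constant matrix.
On each old class take the Paley tournament or its reverse, according as that class corresponds to $\Theta_0$ or $\overline{\Theta}_0$.
Orient all other edges by a linear order on the classes.
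This gives (iv).
Finally, remove fewer than $p$ rows from each old class to make its size a multiple of $p$, and make these rows singleton classes.
Refining the partition preserves (iv).
\end{proof}

\subsection{The construction}
\label{sec: construction}

Fix $W$ as in Lemma~\ref{lem: W} and an integer $M\ge1$.
Form disjoint unions
\[
A=A_0\cup A_1\cup\dotsb\cup A_M,\qquad B=B_1\cup\dotsb\cup B_M\cup B_{M+1}.
\]
Here $A_1,\dotsc,A_M$ are copies of the row set of $W$, and $B_1,\dotsc,B_M$ are copies of its column set.
The finite sets $A_0$ and $B_{M+1}$ are arbitrary.
For $i\ge1$, give $A_i$ the tournament and classes of Lemma~\ref{lem: W}.
Give $A_0$ any tournament and singleton classes.
Declare $s\to t$ whenever $s\in A_i$ and $t\in A_k$ with $i<k$, and let $\Theta$ be the matrix of the resulting tournament on $A$.
Let $\widetilde W$ be the $A\times B$ matrix that equals $W$ on $A_i\times B_i$ for $1\le i\le M$ and vanishes elsewhere.

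By Proposition~\ref{prop: basics}(a), there is a unitary space $V$ spanned by vectors $\{x_s\}_{s\in A}$ and $\{e_j\}_{j\in B}$ with
\[
\ip{x_s}{x_t}=\Theta_{st},\qquad \ip{x_s}{e_j}=\widetilde W_{sj},\qquad \ip{e_j}{e_l}=\beta\delta_{jl}.
\]
Let $\Pi=\beta^{-1}\sum_je_je_j^\dagger$ be the orthogonal projection onto the span of the $e_j$, and put $x_s'=(I-\Pi)x_s$.
Call $(s,j)\in A_i\times B_k$ \textbf{eligible} if $i<k$.

\begin{proposition}
\label{prop: grid}
~
\begin{itemize}
\item[(a)]
The vector $x_s'$ depends only on the class of $s$.
In particular, $\dim V$ is at most $|B|$ plus the number of classes in $A$.
\item[(b)]
The vectors $x_s+e_j$ with $(s,j)$ eligible form an $(a,1)$-equiangular system.
\end{itemize}
\end{proposition}

\begin{proof}
The Gram matrix of $\{x_s'\}$ is $\Theta-\beta^{-1}\widetilde W\widetilde W^*$, which is class-constant.
If $s$ and $t$ share a class, then $x_s'-x_t'$ is orthogonal to every $x_u'$ and every $e_j$, so it vanishes.
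This proves (a).

For (b), let $(s,j)$ and $(t,l)$ be eligible.
Then
\begin{equation}
\label{eq: ip}
\ip{x_s+e_j}{x_t+e_l}=\Theta_{st}+\beta\delta_{jl}+\widetilde W_{sl}+\overline{\widetilde W_{tj}}.
\end{equation}
Suppose $(s,l)\in A_i\times B_i$ for some $i$.
By eligibility, $t\in A_{i'}$ and $j\in B_k$ with $i'<i<k$.
Hence $\Theta_{st}=\bar\theta$, $j\ne l$, and $\widetilde W_{tj}=0$, so that~\eqref{eq: ip} equals $\bar\theta+\widetilde W_{sl}\in\T_p$.
The case $(t,j)\in A_i\times B_i$ is symmetric.
In all other cases the last two terms of~\eqref{eq: ip} vanish.
If $j\ne l$, what remains is $1$, $\theta$, or $\bar\theta$.
If $j=l$ and $s\ne t$, it is $\theta+\beta=-\bar\theta$ or $\bar\theta+\beta=-\theta$.
If $(s,j)=(t,l)$, it is $1+\beta=a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: lines}]
Since $z^q=z^p$ on $\F_{p^2}\le\F_{q^2}$, we may assume $q=p$.
We may also assume $d$ is large.
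For $p=3$, Gerzon's bound is attained in each dimension congruent to $2$ modulo $6$~\cite[Theorem~2 and Example~7]{IM}, and we pad with zeros.

For $p\ne3$, take $A_0=B_{M+1}=\varnothing$ and choose an admissible $m$ within a bounded factor of $d^{1/2}$.
Let $\kappa=O(1)$ be the number of classes in Lemma~\ref{lem: W}, and put $M=\lfloor d/(w_2+\kappa)\rfloor$.
Then $\dim V\le d$ and $Mw_2=d-O(d^{1/2})$.
The number of eligible pairs is $\binom M2w_1w_2=d^2-O(d^{3/2})$.
\end{proof}

\section{Obstructions to Gerzon equality}
\label{sec: equality}

Some error term is needed in Theorem~\ref{thm: lines}.
To show this we compare discriminants, in the spirit of the Bruck--Ryser--Chowla theorem~\cite{CR}.

\begin{theorem}
\label{thm: discr}
Let $q$ be odd and $d\ge2$.
If $\F_{q^2}^d$ contains a proper $(a,b)$-equiangular system of $d^2$ vectors, then $a^2-b=db$, and
\[
(-1)^{d(d-1)/2}\,d^{\,d}\,b^{\,d+1}
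\]
is a square in $\F_q^\times$ when $d\equiv0,1\bmod4$ and a nonsquare when $d\equiv2,3\bmod4$.
\end{theorem}

For example, if $q$ is an odd square then Gerzon's bound is never attained with $d\equiv3\bmod4$.
The identity~\eqref{eq: design} below is the projective $2$-design property studied in~\cite{IKM}.
We derive it directly from our hypotheses.

\begin{proof}
Write $n=d^2$, $\lambda=a^2-b\neq0$, and $P_i=\varphi_i\varphi_i^*$.
If $a=0$, then $\sum_iP_i=0$ gives $(n-1)b=0$, so $n=1$ in $\F_q$ and $P_k=\sum_i(P_k-P_i)$.
Thus for every $a$, Proposition~\ref{prop: basics}(b) shows that the differences $P_k-P_l$ span the traceless matrices over $\F_{q^2}$.
The symmetric bilinear form $\sum_i\tr(XP_i)\tr(YP_i)-\lambda\tr(XY)$ vanishes for $X=P_k-P_l$, so it is a multiple of $\tr X\tr Y$.
Since $P_i$ has rank at most one, the sum takes the same value on the pairs of matrix units $(E_{12},E_{21})$ and $(E_{11},E_{22})$.
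This identifies the multiple:
\begin{equation}
\label{eq: design}
\sum_i\tr(XP_i)\tr(YP_i)=\lambda\bigl(\tr(XY)+\tr X\tr Y\bigr).
\end{equation}
Taking $X=P_1$ gives $b\sum_iP_i=\lambda aI$, and taking $X=I$ gives $a\sum_iP_i=\lambda(d+1)I$.
Hence $a^2=(d+1)b$, that is, $\lambda=db$.

Now consider the form $\tr(XY)$ on the $\F_q$-space of Hermitian matrices.
If $a\ne0$, the Gram determinant of $P_1,\dotsc,P_n$ is $\lambda^{n-1}(\lambda+nb)=\lambda^{n-1}da^2$.
If $a=0$, that of $P_1,\dotsc,P_{n-1},I$ is $\lambda^{n-1}d$.
In both cases the discriminant is $d^db^{d+1}$ modulo squares.
On the other hand, let $\epsilon\in\F_q$ be a nonsquare.
Each diagonal entry of $X$ contributes a form $u^2$ to $\tr(X^2)$, and each entry above the diagonal contributes $2(u^2-\epsilon v^2)$.
So the discriminant is also $(-\epsilon)^{d(d-1)/2}$.
\end{proof}

\begin{theorem}
\label{thm: F9}
For $d\ge2$, there is a proper equiangular system of $d^2$ vectors in $\F_{3^2}^d$ if and only if $d\equiv2\bmod6$.
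\end{theorem}

\begin{proof}
Existence is due to Iverson and Mixon~\cite[Theorem~2 and Example~7]{IM}.
Conversely, suppose such a system is given, so that $b=\pm1$ by Theorem~\ref{thm: discr}.
Let $E$ be the entrywise square of its Gram matrix.
Taking $X=Y=\varphi_l\varphi_k^*$ in~\eqref{eq: design} shows that $E^2=2(a^2-b)E$.
Therefore $E_0=E-a^2I$ satisfies $E_0^2+2bE_0\in\F_3I$.

If $b=-1$, then each off-diagonal Gram entry $z$ has $z^4=-1$, and so $\bar z^2=z^6=-z^2$.
Thus $\overline{E}_0=-E_0\neq0$.
Subtracting the conjugate of the relation above gives $4bE_0=0$, a contradiction.
Hence $b=1$, and properness forces $a=0$.
By Theorem~\ref{thm: discr}, $d\equiv2\bmod3$.
If $d$ is odd, the quantity displayed in that theorem equals $-1$ for $d\equiv1\bmod4$ and $1$ for $d\equiv3\bmod4$.
Both are forbidden.
\end{proof}

\part{Equiangular tight frames}
\label{part:2}

\section{ETFs from equiangular systems}
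\label{sec: completion}

In this section we enlarge a suitable equiangular system to an ETF, keeping exact account of its size.

\begin{assumptions}
\label{ass: c}
In addition to Assumptions~\ref{ass: theta}, let $p\ge5$ and fix $c\in\F_p^\times$ with $(a,c)\ne(0,-1)$.
Put $\nu=1+a(c-a)$.
Fix an integer $f$ with $2p+2\le f<3p+2$ and $\beta f=c$ in $\F_p$.
\end{assumptions}

\subsection{Complements of Steiner ETFs}

The vectors that we add will come from the Naimark complement of a Steiner ETF~\cite{FMT}.
We need to control its size modulo $p^2$.

\begin{lemma}
\label{lem: Steiner}
Let $L\ge1$, and let $\rho$ be an integer with $\rho=-\nu/\beta$ in $\F_p$.
There is a symmetric matrix $G_0\in\F_p^{N\times N}$ with $N=O(L^2)$ such that:
\begin{itemize}
\item[(i)]
$G_0^2=cG_0$, and $G_0$ has diagonal entries $a$ and off-diagonal entries $\pm1$,
\item[(ii)]
$N-f\rank G_0\equiv\rho\bmod p^2$,
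\item[(iii)]
the index set splits into \textbf{clusters} of a common size $t\not\equiv0\bmod p$, and the indicator vector of each cluster $X$ satisfies $G_0\one_X=c\one_X$,
\item[(iv)]
$\Ker G_0$ contains $\{0,\pm1\}$-vectors $\psi_1,\dotsc,\psi_L$ with disjoint supports, each a union of $k\not\equiv0\bmod p$ clusters, and at least $L$ clusters avoid all of these supports.
\end{itemize}
\end{lemma}

\begin{proof}
First we choose parameters modulo $p^2$.
Consider
\[
g(x,y)=\bigl(1+x(y-x)\bigr)(1-fx/y).
\]
Over $\F_p$ we have $g(a,c)=-\nu/\beta$, and the partial derivatives at $(a,c)$ are
\[
-(c-2a+\nu)/\beta\qquad\text{and}\qquad a(\nu-c)/(\beta c).
\]
If $a=0$ the first is nonzero, as $c\ne-1$.
If $a\ne0$ and both vanish, then $\nu=c=a$, which forces $a=1$, a contradiction.
So $(a,c)$ lifts to $(x,y)\in(\mathbb{Z}/p^2\mathbb{Z})^2$ with $g(x,y)=\rho$.
Choose $\varepsilon=\pm1$ so that $t_0=1+\varepsilon(y-x)$ is a unit, and choose a prime $k>p$ with $kt_0\equiv\varepsilon y\bmod p^2$.

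Next we find Hadamard matrices of order $t$ with $t\equiv t_0\bmod p^2$ and $t\equiv2\bmod k$.
Select $\gamma\in\{1,4\}$ with $\gamma\not\equiv t_0\bmod p$.
By Dirichlet's theorem, there is a prime $\pi\equiv3\bmod4$ with $\pi\equiv t_0/\gamma-1\bmod p^2$ and $\pi\equiv2/\gamma-1\bmod k$.
Then $t=2^j\gamma(\pi+1)$ works whenever $2^j\equiv1\bmod p^2k$.

Put $r=t-1$ and $v=r(k-1)+1$, so that $k\mid v$.
By Wilson's theorem~\cite{Wi}, a $2$-$(v,k,1)$ design exists for every sufficiently large $v$ with $(k-1)\mid(v-1)$ and $k(k-1)\mid v(v-1)$.
Our orders $t$ form a geometric progression, and there are only finitely many $(x,y)$ for a given $p$.
We can therefore obtain such a design with $(k^2+1)L\le v=O(L)$.
It has $vr/k$ blocks, and each point lies in $r$ of them.

Define an integer matrix $\Psi$ with one row for each block and a cluster of $t$ columns for each point, as follows.
In the cluster of a point, fill the rows of the $r$ blocks through that point with the $r$ nonconstant rows of a normalized Hadamard matrix.
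Put zeros elsewhere.
Then $\Psi\Psi^\top=ktI$, and $\Psi^\top\Psi$ has diagonal entries $r$ and off-diagonal entries $\pm1$.
Let $G_0$ be the reduction of $\varepsilon(ktI-\Psi^\top\Psi)$ modulo $p$, and $N=vt=O(L^2)$.

Modulo $p^2$ we have $\varepsilon kt\equiv y$ and $\varepsilon(kt-r)\equiv x$, which gives (i).
Moreover,
\[
N=1+r(kt-r)\equiv1+x(y-x),\qquad
\rank G_0=N-\frac{vr}{k}=N\,\frac{kt-r}{kt}\equiv\frac{Nx}{y},
\]
which gives (ii).
Part (iii) holds because $\Psi\one_X=0$.
For (iv), the rows of $\Psi$ lie in $\Ker G_0$.
Each block meets at most $kr$ blocks, so we may greedily choose $L\le v/k^2$ disjoint blocks.
They miss $v-kL\ge L$ points.
\end{proof}

\subsection{Sums of unimodular outer products}

The next lemma supplies the inner products between old and new vectors.

\begin{lemma}
\label{lem: span}
Let $\mathscr{I}$ be a finite set with a possibly empty family of disjoint subsets, each of size at least $2p+2$.
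Let $\mathscr{K}\le\F_{p^2}^{\mathscr{I}}$ consist of the vectors that sum to zero on each of these subsets, and put $\mathscr{Z}=\mathscr{K}\cap\T_p^{\mathscr{I}}$.
Then $\mathscr{Z}\neq\varnothing$, and every Hermitian matrix $\Delta$ with constant diagonal and columns in $\mathscr{K}$ is a sum of at most $p|\mathscr{I}|^2$ matrices $uu^*$ with $u\in\mathscr{Z}$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem: sums} shows that $\mathscr{Z}\neq\varnothing$.
The Hermitian matrices form an $\F_p$-space of dimension $|\mathscr{I}|^2$ on which $\tr(XY)$ is nondegenerate.
So it suffices to prove that $\tr(X\Delta)=0$ whenever $X$ is Hermitian and $u^*Xu=0$ for all $u\in\mathscr{Z}$.

Write $\delta_s$ for the standard basis vectors.
A \emph{move} is either $\delta_s-\delta_t$, with $s\ne t$ in the same one of the given subsets, or $\delta_s$, with $s$ in none of them.
The moves span $\mathscr{K}$.
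Let $\eta,\eta'$ be moves with disjoint supports, and let $\zeta,\zeta'\in\T_p$.
There is a vector $u\in\mathscr{Z}$ that stays in $\mathscr{Z}$ when we add $(\zeta-1)\eta$, or $(\zeta'-1)\eta'$, or both.
Indeed, prescribe $(u_s,u_t)=(1,\zeta)$ if $\eta=\delta_s-\delta_t$ and $u_s=1$ if $\eta=\delta_s$, do likewise for $\eta'$, and fill in the rest by Lemma~\ref{lem: sums}.
The alternating sum of the form over these four vectors shows that $(\bar\zeta-1)(\zeta'-1)\eta^*X\eta'$ has trace zero over $\F_p$.
Take $\zeta=-1$ and $\zeta'\in\{-1,\theta\}$.
Since $-2$ and $\theta-1$ form a basis of $\F_{p^2}$, we conclude that $\eta^*X\eta'=0$.

Let $F$ be one of the given subsets.
For $s,t\in F$, we have shown that $X_{sl}-X_{tl}$ does not depend on $l\in F\setminus\{s,t\}$.
Call it $\alpha(s,t)$.
Then $\alpha(s,t)+\alpha(t,t')=\alpha(s,t')$, so $\alpha(s,t)=\alpha_s-\alpha_t$ for some scalars $\alpha_s$.
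It follows that $X_{sl}=\alpha_s+\alpha_l'$ for all distinct $s,l\in F$ and some scalars $\alpha_l'$.
Define a diagonal matrix $\Lambda$ by $\Lambda_{ss}=X_{ss}-\alpha_s-\alpha_s'$ on the given subsets, and by $\Lambda_{ss}=X_{ss}$ elsewhere.
Then $\eta^*(X-\Lambda)\eta'=0$ for all moves, disjoint or not, and hence for all $\eta,\eta'\in\mathscr{K}$.

Now $\Delta$ is a linear combination of matrices $\eta'\eta^*$ with $\eta,\eta'\in\mathscr{K}$.
So $\tr(X\Delta)=\tr(\Lambda\Delta)$, which is a multiple of $\tr\Lambda$.
Finally, any $u\in\mathscr{Z}$ gives $\tr\Lambda=u^*\Lambda u=u^*Xu=0$.
\end{proof}

\subsection{Completion}

The \textbf{indicator matrix} of a family of sets has their indicator vectors as its columns.

\begin{proposition}
\label{prop: completion}
Let $K$ be the Gram matrix of an $(a,1)$-equiangular system of $n_0$ vectors, and let $d_0$ be the algebraic multiplicity of $c$ as an eigenvalue of $K$.
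Suppose we are given:
\begin{itemize}
\item[(i)]
a partition $\mathscr{I}$ of the vectors into nonempty \textbf{cells} of sizes divisible by $p$, with indicator matrix $R$,
\item[(ii)]
a partition $\{\mathscr{I}_T\}_{T\in\mathscr{T}}$ of $\mathscr{I}$, with indicator matrix $P$,
\item[(iii)]
subsets $F_T\subseteq\mathscr{I}_T$ with $|F_T|\ge f$ and $|F_T|\equiv f\bmod p$, with indicator matrix $Q$.
\end{itemize}
Suppose also that
\begin{equation}
\label{eq: hyp}
KR=\beta RPQ^\top,\qquad cK-K^2=R(\Delta+P\Gamma P^\top)R^\top,
\end{equation}
where $\Delta$ and $\Gamma$ are Hermitian, $Q^\top\Delta=0$, and $\Gamma$ has constant diagonal.
If $G_0$ is as in Lemma~\ref{lem: Steiner} with $L\ge p|\mathscr{I}|^2$, then there is an $(a,1,c)$-ETF of size $(d_0+\rank G_0)\times(n_0+N)$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem: span} to $\mathscr{T}$, with no subsets, to write $\Gamma=kt\sum_{i=1}^\ell g_ig_i^*$ with $g_i\in\T_p^{\mathscr{T}}$ and $\ell\le L$.
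Let $\mathscr{X}$ be the set of clusters that avoid the supports of $\psi_1,\dotsc,\psi_\ell$, so that $|\mathscr{X}|\ge L$.

Since $p\mid n_0$, the diagonal entries of $cK-K^2$ equal $\nu$.
The diagonal of $G_0^2=cG_0$ shows that $N=\nu$ in $\F_p$.
By~\eqref{eq: hyp}, the diagonal entries of $\Delta$ all equal $N-\ell kt=t|\mathscr{X}|$.
Lemma~\ref{lem: span} writes $t^{-1}\Delta$ as a sum of at most $L$ matrices $uu^*$ with $u\in\T_p^{\mathscr{I}}$ and $Q^\top u=0$.
Comparing diagonals, the number of terms is congruent to $|\mathscr{X}|$ modulo $p$.
Adding $p$ equal terms at a time, we obtain $\Delta=t\sum_{X\in\mathscr{X}}u_Xu_X^*$.

Define
\[
Y_1=\sum_{i=1}^\ell Pg_i\psi_i^\top,\qquad Y_2=\sum_{X\in\mathscr{X}}u_X\one_X^\top,\qquad Y=Y_1+Y_2.
\]
Every entry of $Y$ lies in $\T_p$.
Using $\beta Q^\top P=cI$, we have
\[
YY^*=P\Gamma P^\top+\Delta,\qquad YG_0=cY_2,\qquad KRY=\beta RPQ^\top Y=cRY_1.
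\]
Also $R^\top R=0$ by (i).
Consequently, the Hermitian matrix
\[
G=\begin{bmatrix}K&RY\\ Y^*R^\top&G_0\end{bmatrix}
\]
satisfies $G^2=cG$.
Its diagonal entries equal $a$ and its other entries lie in $\T_p$.
By Proposition~\ref{prop: basics}(a), it is the Gram matrix of an $(a,1,c)$-ETF.

It remains to find $\rank G$, which is the multiplicity of the eigenvalue $c$ because $c\ne0$.
The space $\mathscr{U}=\Ker R^\top$ contains the columns of $R$, and it is $K$-invariant by~\eqref{eq: hyp}.
So $G$ preserves both $\mathscr{U}\oplus0$ and $\mathscr{U}\oplus\F_{p^2}^N$.
On the three successive quotients it acts as $K$ on $\mathscr{U}$, as $G_0$, and as $K$ on $\F_{p^2}^{n_0}/\mathscr{U}$.
Its characteristic polynomial is therefore the product of those of $K$ and $G_0$, and $\rank G=d_0+\rank G_0$.
\end{proof}

\section{ETFs of almost every size}
\label{sec: main}

We can now state the main result.

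\begin{theorem}
\label{thm: main}
For every prime $p\ge5$ there is a constant $C$ with the following property.
Let $a,c\in\F_p$ satisfy $a^2\ne1$ and $c\ne0$, and suppose that at least one of
\[
(a-3)(a+1),\qquad(a+3)(a-1)
\]
is a nonsquare in $\F_p$.
If $Cd\le n\le d^2-Cd^{17/9}$, then $\F_{p^2}^d$ admits an $(a,1,c)$-ETF of $n$ vectors if and only if $na=dc$ and $a(c-a)=n-1$ in $\F_p$.
\end{theorem}

\begin{theorem}
\label{thm: density}
Let $\mathscr{P}$ be any infinite set of primes, and let $k\ge1$.
Among the pairs $(d,n)$ with $d\le D$ and $d\le n\le d^2$, consider those for which a proper $d\times n$ ETF with $a,b,c\ne0$ exists over $\F_{p^2}$ for at least $k$ primes $p\in\mathscr{P}$.
Their proportion tends to $1$ as $D\to\infty$.
\end{theorem}

\begin{example}
For $p=5$, every $a$ with $a^2\ne1$ satisfies the nonsquare hypothesis.
Thus $\F_{5^2}^d$ admits a proper ETF of $n$ vectors whenever $n$ is in the stated range and
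\[
(d,n)\equiv(0,0),\ (0,1),\ (1,1),\ (2,3),\ \text{or}\ (3,4)\pmod5.
\]
The range cannot be extended to $n=d^2$.
If $d\equiv3\bmod5$ then $(a,c)=(2,1)$ satisfies the trace identities for that size, but Theorem~\ref{thm: discr} excludes $d\equiv1,2\bmod4$.
\end{example}

\subsection{Sufficiency of the trace identities}

The proof has three steps.
We first choose $G_0$, then select the right number of eligible pairs, and finally check the hypotheses of Proposition~\ref{prop: completion}.

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Necessity is Proposition~\ref{prop: basics}(c).
For sufficiency, note that negating a Gram matrix replaces $(a,c)$ by $(-a,-c)$.
We may therefore assume that $(a-3)(a+1)$ is a nonsquare and $(a,c)\ne(0,-1)$, so that Assumptions~\ref{ass: theta} and~\ref{ass: c} hold.
By increasing $C$, we may assume $d$ is large.

Choose an admissible $m$ within a bounded factor of $d^{8/9}$, and let $W$ be as in Lemma~\ref{lem: W}.
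The construction below has $M\le d/w_2=O(d^{1/9})$ and uses $O(M^2)$ cells.
Fix $L=O(d^{4/9})$ so that $L\ge p|\mathscr{I}|^2$ will hold for every such $M$.
In $\F_p$ the trace identities give $n=\nu$ and $n-fd=n(1-a/\beta)=-\nu/\beta$.
Let $G_0$ be given by Lemma~\ref{lem: Steiner} with $\rho=n-fd$.
Then $N=O(d^{8/9})$.
Since $c\rank G_0=\tr G_0=\nu a=cd$ in $\F_p$, the integer
\[
d_0=d-\rank G_0
\]
is divisible by $p$.
By Lemma~\ref{lem: Steiner}(ii), $n-N-fd_0$ is divisible by $p^2$.

Apply the construction of Section~\ref{sec: construction} with
\[
M=\lfloor(d_0-w_1-w_2)/w_2\rfloor,\qquad|A_0|=f+p,\qquad|B|=d_0.
\]
Then $|B_{M+1}|\ge w_1+w_2$ is a multiple of $p$.
Also $Mw_2=d-O(d^{8/9})$, and so $\binom M2w_1w_2=d^2-O(d^{17/9})$.
For $C$ large enough, $0\le n-N-fd_0\le\binom M2w_1w_2$.
Division with remainder, first by $w_1w_2$ and then by $pw_1$, gives
\[
n-N-fd_0=\alpha w_1w_2+\alpha'w_1+\alpha''p,
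\]
where $0\le\alpha\le\binom M2$, and where $\alpha'<w_2$ and $\alpha''<w_1$ are nonnegative multiples of $p$.

Split $B_{M+1}$ into sets $T',T'',T'''$ with $|T'|=\alpha'$ and $|T''|=\alpha''$.
Let $\mathscr{T}$ consist of the nonempty sets among $B_1,\dotsc,B_M,T',T'',T'''$.
Choose $F\subset A_0$ with $|F|=f$, and choose a set $\mathscr{E}$ of $\alpha$ pairs $(i,k)$ with $1\le i<k\le M$.
Define
\[
A(B_k)=F\cup\bigcup_{(i,k)\in\mathscr{E}}A_i,\qquad A(T')=F\cup A_1,\qquad A(T'')=A_0,\qquad A(T''')=F.
\]
Let $\Phi$ consist of the vectors $x_s+e_j$ with $T\in\mathscr{T}$, $j\in T$, and $s\in A(T)$.
All of these pairs are eligible, so $\Phi$ is an $(a,1)$-equiangular system.
It has exactly $n-N$ vectors.
Let $K$ be its Gram matrix.

Each $T\in\mathscr{T}$ satisfies $|T|\equiv0$ and $|A(T)|\equiv f\bmod p$.
Put
\[
y_T=\sum_{s\in A(T)}x_s,\qquad z_T=\sum_{j\in T}e_j.
\]
By Lemma~\ref{lem: W}(iii), $y_T$ is orthogonal to every $e_j$, and $z_T$ is orthogonal to every $x_s$.
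Thus $\ip{x_s+e_j}{z_T}$ equals $\beta$ if $j\in T$, and it vanishes otherwise.
Expanding the outer products shows that the frame operator of $\Phi$ on $V$ is
\begin{equation}
\label{eq: S}
S=c\Pi+\sum_{T\in\mathscr{T}}\bigl(y_Tz_T^\dagger+z_Ty_T^\dagger\bigr).
\end{equation}

Take $\mathscr{I}_T$ to consist of the cells $X\times T$, where $X$ is a class contained in $A(T)$.
There are $O(M^2)$ cells in all, and each has size divisible by $p$.
Let $F_T$ consist of the cells in $\mathscr{I}_T$ with $|X|=1$.
Then $|F_T|\ge f$, and $|F_T|\equiv f\bmod p$ by Lemma~\ref{lem: W}(v).
The vectors in the cell $X\times T$ sum to $|X|z_T$, which is $z_T$ for a cell in $F_T$ and zero for any other cell.
This is the first equation in~\eqref{eq: hyp}.

For the second, take vectors $\varphi=x_s+e_j$ and $\varphi'=x_t+e_l$ of $\Phi$, with $j\in T$ and $l\in U$ for $T,U\in\mathscr{T}$.
By~\eqref{eq: S} and $c=\beta f$, the corresponding entry of $cK-K^2$ is
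\begin{align*}
\ip{\varphi}{(cI-S)\varphi'}
&=c\ip{x_s'}{x_t'}-\beta\ip{x_s'}{y_U}-\beta\ip{y_T}{x_t'}\\
&=c\ip{x_s'-f^{-1}y_T}{x_t'-f^{-1}y_U}-\beta f^{-1}\ip{y_T}{y_U}.
\end{align*}
By Proposition~\ref{prop: grid}(a), the vector $x_s'-f^{-1}y_T$ depends only on the cell of $\varphi$.
Let $\Delta$ be $c$ times the Gram matrix of these vectors, and let $\Gamma_{TU}=-\beta f^{-1}\ip{y_T}{y_U}$.
This gives the second equation in~\eqref{eq: hyp}.
Classes of size divisible by $p$ contribute nothing to $y_T=\sum_{s\in A(T)}x_s'$, so the vectors attached to the cells in $F_T$ sum to $y_T-y_T=0$.
Hence $Q^\top\Delta=0$.
Moreover $\ip{y_T}{y_T}=|A(T)|-\beta\binom{|A(T)|}2$ depends only on $|A(T)|$ modulo the odd prime $p$.
Hence $\Gamma$ has constant diagonal.

Finally, we find the multiplicity of $c$ as an eigenvalue of $K$.
Since $c\ne0$, it is the same as for $S$.
The span $Z$ of the vectors $z_T$ is totally isotropic, and each $y_T$ lies in $Z^\perp$.
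So $S-c\Pi$ maps each term of the chain $V\ge Z^\perp\ge Z\ge0$ into the next, while $\Pi$ preserves each term.
Therefore $S$ and $c\Pi$ have the same characteristic polynomial, and the multiplicity is $|B|=d_0$.
Proposition~\ref{prop: completion} now produces an $(a,1,c)$-ETF of size $d\times n$.
\end{proof}

\subsection{Counting sizes}

\begin{proof}[Proof of Theorem~\ref{thm: density}]
Let $p\ge13$.
As $\theta$ ranges over $\T_p\setminus\F_p$, the element $a=1-\theta-\bar\theta$ takes $(p-1)/2$ values.
At least $(p-5)/2$ of them lie outside $\{0,1\}$, and these satisfy the hypotheses of Theorem~\ref{thm: main}.
For each, there are at least $p-3$ choices of $c\notin\{0,a,a-a^{-1}\}$.
The trace identities then specify the residues $n=1+a(c-a)$ and $d=na/c$.
These are distinct and nonzero, and they determine $(a,c)$ up to sign through
\[
a^2=\frac{d(n-1)}{n-d},\qquad c=\frac{na}{d}.
\]
So at least $(p-5)(p-3)/4\ge p^2/10$ residue pairs $(d,n)$ arise in this way.
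Call them \emph{good} for $p$.

Fix $s$ primes $p\ge13$ from $\mathscr{P}$.
As $D\to\infty$, the pairs $(d,n)$ under consideration become equidistributed modulo the product of these primes.
A proportion tending to $1$ lie in the range of Theorem~\ref{thm: main} for all $s$ primes.
By the Chinese remainder theorem, the limiting proportion of pairs that are good for fewer than $k$ of the primes is at most the probability of fewer than $k$ successes in $s$ independent trials with success probability $1/10$.
This tends to zero as $s\to\infty$.
\end{proof}

\subsection{Open problems}

The construction uses two points $\theta,\bar\theta$ of the unit circle that remain on it after translation by $\beta\in\F_p$.
This is the source of our restrictions on the angle and the field.

\begin{problem}
For $p\ge5$, does Theorem~\ref{thm: main} extend to all $(a,b,c)$ with $a^2\ne b\ne0$?
Does Theorem~\ref{thm: lines} hold when $q$ is a square?
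\end{problem}

We have not tried to optimize the exponent $17/9$.
The complex gap of~\cite{FJM} suggests the following.

\begin{problem}
Does Theorem~\ref{thm: main} hold for $Cd\le n\le d^2-Cd$?
\end{problem}

Problem~7.12 of~\cite{FFF1} asks whether a size that occurs in infinitely many characteristics must occur over $\mathbb{C}$.
Our method gives only finitely many characteristics for any one size, since $d$ must be large in terms of $p$.
The difference between ``arbitrarily many'' and ``infinitely many'' is therefore the natural next question.

\begin{problem}
What is the density of the set of sizes that admit proper ETFs in finite unitary geometries of infinitely many characteristics?
\end{problem}

If this density is zero, then \cite[Theorem~7.1]{FFF1} would show that almost no size admits a complex ETF.

\end{document}
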